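\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Demon-Exchange Method: Asymptotically Maximal Tunneling Rate\\
without Replica Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce the demon-exchange method (DEM) for molecular dynamics and Monte Carlo simulations. Each replica carries one auxiliary energy, its demon, and two replicas are exchanged when their demons together can pay for the move. DEM preserves the canonical distributions and has the same acceptance ratios and cost as the replica-exchange method (REM). We prove a lower bound on its tunneling rate for any ladder of temperatures or Hamiltonians, provided that the simulation between trials relaxes at a positive rate. As the ladder is refined, the rate of non-reversible REM saturates at $1/(2+2\Lambda)$ per cycle, where the communication barrier $\Lambda$ grows with the system size. The rate of DEM on the same ladder tends to $1/2$, whatever the value of $\Lambda$. On a ring-shaped ladder it tends to 1. No replica-permutation method can exceed this value, and infinite swapping cannot exceed half of it. For a double-well model, the statistical inefficiency at the lowest temperature falls from $1+2\Lambda$ to 1. For large systems with Gaussian energies, DEM gives at least 1.41 times as many tunnelings per replica as optimally spaced REM. All results are analytical.
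\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Simulations of biomolecules at low temperature spend most of their time in a few free-energy minima. The replica-exchange method (REM) \cite{hn96,so99} addresses this problem by running $M$ copies of the system at different temperatures and letting them trade places. A copy can then leave a minimum while it is hot and bring a new conformation back. The usual measure of efficiency is the number of round trips, or tunnelings, between the two ends of the temperature ladder.

Itoh and Okumura \cite{io13} noted that the rejection ratio of a pair exchange cannot be lowered by the Suwa-Todo algorithm \cite{st10}, which reduces to the Metropolis algorithm for two states. Their replica-permutation method (RPM) therefore permutes several replicas at once. In three test systems it gave 1.3 to 2.1 times as many tunnelings as REM. The method was later refined \cite{yo19}. Infinite swapping \cite{pdd11} and Gibbs sampling \cite{cs11} also use permutations, with heat-bath weights.

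The best rigorous tunneling rates that we know of concern REM with strictly alternating even and odd pairs \cite{okom01}, also called non-reversible parallel tempering. Syed et al.\ \cite{sbdd22} showed that its rate per cycle tends to $1/(2+2\Lambda)$ as replicas are added. The barrier $\Lambda$ is the limiting sum of the rejection ratios, and it grows as the square root of the system size. Roberts and Rosenthal \cite{rr25} found the optimal spacing for this scheme. Other work lowers $\Lambda$ by changing the path of distributions \cite{srcb21} or its end point \cite{ssbc22}, or by transporting configurations \cite{zhang25}.

Here we remove the barrier while keeping the distributions, the pair trials and the rejection ratios. What we change is which replicas are rejected. In the {\it demon-exchange method} (DEM), every replica carries an auxiliary energy, and a rejection requires both energies of the pair to be small. A replica with an ordinary reserve can thus cross a fine ladder without being turned back.

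Our main result is that the tunneling rate per cycle satisfies
\begin{equation}
J_{\rm DEM}\ \ge\ \frac b2\,
\max\left\{1-2\mathcal K^{1/3},\ \frac1{3+6\mathcal K}\right\},
\label{main}
\end{equation}
where $b=1$ for the usual ladder and $b=2$ for a ring. The quantity $\mathcal K$, defined in Eq.~(\ref{K}), is a weighted sum of Kullback-Leibler divergences between neighboring states. These are of second order in the spacing, whereas the rejection ratios are of first order. Hence $\mathcal K$ vanishes as the ladder is refined, although $\Lambda$ does not.

Auxiliary energies go back to Creutz \cite{creutz83}. The closest idea is due to Neal \cite{neal20}, who retained the Metropolis random number between steps so that rejections of a single chain cluster in time. Bou-Rabee \cite{br26} recently proved a speed-up of this kind for Langevin sampling, and Laplace momenta play a similar role in Ref.~\cite{ndl20}. In REM, the physical kinetic energy has been used to pay for exchanges \cite{nh07}, and internal variables have replaced the random numbers \cite{uo14}. Our proof borrows the forward-backward decomposition of Lyons and Zheng \cite{lz88} and is modeled on variational principles for non-reversible capacities \cite{gl14}. To our knowledge, the exchange rule and the bounds below are new.

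Section~\ref{sec:methods} recalls the existing methods and defines DEM. Section~\ref{sec:details} states the assumptions and derives the estimates that we need. The main results are proved and discussed in Section~\ref{sec:results}, and Section~\ref{sec:conc} concludes the paper.

\section{Methods}
\label{sec:methods}

\subsection{Replica-Exchange Method with Alternating Pairs}

Consider $M$ states with distributions $\pi_m(x)\propto e^{-u_m(x)}$, where the $u_m$ are arbitrary finite functions. For a temperature ladder, $u_m=\beta_mV$ with potential energy $V$ and $\beta_1>\cdots>\beta_M$. In molecular dynamics (MD), the momenta scaled by $\sqrt{\beta_m}$ are included in $x$, and they drop out of all exchange probabilities \cite{so99}. We call states 1 and $M$ the {\it ends}.

Exchanges are tried along {\it edges}, in one of two arrangements.
\begin{itemize}
\item[(i)] The line ($b=1$) has the edges $(m,m+1)$.
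\item[(ii)] The ring ($b=2$, $M\ge4$ even) has the edges $(1,2)$, $(M-1,M)$ and $(m,m+2)$ for $1\le m\le M-2$. It consists of two arms, each leading from 1 to $M$.
\end{itemize}
In both cases the edges are divided into two classes so that adjacent edges lie in different classes. A {\it cycle} consists of trials on all edges of one class, followed by an MD or Monte Carlo segment at every state. The classes alternate from cycle to cycle.

Take an edge $e=(m,m')$ with $m<m'$, and let $x$ be at $m$ and $y$ at $m'$. The cost of the exchange is
\begin{equation}
\Delta=W(x)-W(y),\qquad W=u_{m'}-u_m .
\end{equation}
REM accepts it with probability $\min(1,e^{-\Delta})$. We write $\langle\cdot\rangle$ for equilibrium averages and $\langle f;E\rangle$ for the average of $f$ times the indicator of the event $E$. Define
\begin{equation}
a_e=\langle\min(1,e^{-\Delta})\rangle,\qquad r_e=1-a_e,\qquad d_e=\langle\Delta\rangle .
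\end{equation}
Here $d_e$ is the symmetrized Kullback-Leibler divergence of $\pi_m$ and $\pi_{m'}$, which we assume finite. Interchanging $x$ and $y$ gives $\langle f(-\Delta)\rangle=\langle e^{-\Delta}f(\Delta)\rangle$. It follows that
\begin{equation}
a_e=\Pr(\Delta\le0)+\Pr(\Delta<0),\qquad
d_e=\langle\Delta(1-e^{-\Delta});\Delta>0\rangle .
\label{ad}
\end{equation}

We say that a replica makes a {\it pass} when it is at an end that is about to take part in a trial. In $2k$ cycles, every edge is tried $k$ times and each end has $N=bk$ passes. A {\it tunneling} is a journey from a pass at 1 to a pass at $M$ and back. The tunneling rate $J$ is the expected number of tunnelings of all replicas per cycle, in the lower limit $k\to\infty$. Clearly $J\le b/2$.

The standard setting for comparing methods is {\it efficient local exploration} (ELE), in which every segment returns energies that are independent of the past. Under ELE, Theorem 1 of Ref.~\cite{sbdd22} gives, for the line,
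\begin{equation}
J_{\rm REM}=\frac1{2R_{\rm REM}},\qquad R_{\rm REM}=1+\sum_e\frac{r_e}{a_e}.
\label{rem}
\end{equation}
Equivalently, a replica leaving one end reaches the other before returning with probability $1/R_{\rm REM}$. On the ring this holds for each arm, and the two rates add. If a temperature ladder is refined and $V$ has finite third moments, then \cite{sbdd22}
\begin{equation}
J_{\rm REM}\to\frac b{2+2\Lambda},\qquad
\Lambda=\frac12\int_{\beta_M}^{\beta_1}\langle|V(x)-V(y)|\rangle_\beta\,d\beta ,
\label{barrier}
\end{equation}
where $x$ and $y$ are independent at inverse temperature $\beta$.

\subsection{Replica-Permutation Methods}

For a general permutation method, a replica counts as visiting an end when it runs a segment there. Only one replica does so at state 1 in each cycle. Therefore
\begin{equation}
J\le1
\label{ceiling}
\end{equation}
for every such method, including RPM with any subsets and any labeling.

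Infinite swapping (INS), in which the assignment is redrawn from all $M!$ weights in each cycle, has a lower ceiling. Given the unordered set of configurations, let $p_{im}$ be the probability that the $i$th is assigned to state $m$. The old and new assignments are conditionally independent. Under ELE, a replica thus follows a Markov chain with the matrix $\mathsf T_{mm'}=\langle\sum_ip_{im}p_{im'}\rangle$, which is symmetric and positive semidefinite.

The rate $J_{\rm INS}$ is the probability of escaping from 1 to $M$ before returning. By the Dirichlet principle \cite{ds84}, it is the minimum of $f^{\top}(1-\mathsf T)f$ over vectors with $f_1-f_M=1$. Taking $f=(\frac12,0,\ldots,0,-\frac12)$ gives
\begin{equation}
J_{\rm INS}\le\tfrac12 .
\label{ins}
\end{equation}

\subsection{Demon-Exchange Method}
\label{sec:dem}

We attach to each replica a demon $D>0$ with equilibrium density $(\pi D)^{-1/2}e^{-D}$. Thus $D$ is half the square of a standard normal variable, with $\langle D\rangle=1/2$ and $\langle D^2\rangle=3/4$. One cycle of DEM is as follows.
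\begin{itemize}
\item[Step 1:] The demon of each replica making a pass is redrawn from this density.
\item[Step 2:] For each edge of the current class, compute $\Delta$ and $S=D_m+D_{m'}$. If $S>\Delta$, exchange the two replicas together with their demons, and multiply both demons by $(S-\Delta)/S$. Otherwise change nothing.
\item[Step 3:] Run a canonical segment at every state with the demons held fixed.
\end{itemize}
The energy evaluations and the communication pattern are those of REM. No free energies or additional parameters are needed.

Let $\mu$ be the product of the $\pi_m$ and the demon densities. Steps 1 and 3 preserve $\mu$. For Step 2, put $c=D_m/S$. Under $\mu$, the variables $S$ and $c$ are independent, with densities $e^{-S}$ and $1/[\pi\sqrt{c(1-c)}]$. In particular, $\langle c\rangle=1/2$ and $\langle c^2\rangle=3/8$. An accepted trial is the map
\begin{equation}
(x,y,S,c)\longmapsto(y,x,S-\Delta,1-c).
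\label{map}
\end{equation}
The image has cost $-\Delta$ and $S-\Delta>-\Delta$, so it is also accepted and is mapped back. The map has unit Jacobian and conserves both $u_m(x)+u_{m'}(y)+S$ and $c(1-c)$. Hence Step 2 is an involution preserving $\mu$, and the usual reweighting techniques remain valid.

Since $S$ is exponential, the equilibrium acceptance probability for given $x$ and $y$ is exactly $\min(1,e^{-\Delta})$. This is the reason for the exponent $-1/2$ in the demon density. Pooling the two demons has a second effect: a replica with $D>\Delta$ is never rejected, however small its partner's demon may be.

\section{Analytical Details}
\label{sec:details}

\subsection{Assumptions}

The run starts from $\mu$. The segment at state $m$ is a Markov kernel $P_m$ that preserves $\pi_m$ and satisfies
\begin{equation}
\langle(P_mf)^2\rangle\le\lambda^2\langle f^2\rangle
\quad\hbox{whenever }\langle f\rangle=0,
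\label{gap}
\end{equation}
with a common $\lambda<1$. Reversibility is not required. If the energies that determine $\Delta$ form a Markov chain of their own, $x$ may stand for these energies alone. ELE is therefore the case $\lambda=0$. We put
\begin{equation}
\theta=\frac{1+\lambda}{1-\lambda},\qquad
\mathcal K=\frac\theta b\sum_e\frac{d_e}{a_e}.
\label{K}
\end{equation}

Even under ELE, the state of a tagged replica and its demon is not a Markov chain, because its partners have memory. The argument below makes no independence assumption about these partners.

\subsection{A Single Pair}

Fix an edge and drop the subscript $e$ on $a$ and $d$. On functions of $(S,c)$, with the equilibrium inner product $(\cdot,\cdot)$, define
\begin{equation}
(Af)(S,c)=\langle f(S-\Delta,c);\Delta<S\rangle_\Delta,\qquad
\rho(S)=\Pr(\Delta\ge S),\qquad Q=A-\rho ,
\end{equation}
where only $\Delta$ is averaged. These operators act at fixed $c$.

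We first show that $A$ is self-adjoint and positive semidefinite. With $\nu=\sqrt{\pi_m\pi_{m'}}$, we have $\pi_m(x)\pi_{m'}(y)=e^{\Delta/2}\nu(x)\nu(y)$. For a function of $S$, let $\hat f(S)=e^{-S/2}f(S)$ for $S>0$ and $\hat f(S)=0$ otherwise. Substituting $S=t-W(y)$ gives
\begin{equation}
(f_1,Af_2)=\int_{-\infty}^\infty dt
\left[\int dy\,\nu(y)\hat f_1(t-W(y))\right]
\left[\int dx\,\nu(x)\hat f_2(t-W(x))\right],
\end{equation}
which proves the assertion. Moreover, $1-\rho\ge\Pr(\Delta\le0)\ge a/2$ by Eq.~(\ref{ad}). Therefore
\begin{equation}
1+Q\ge a/2 .
\label{spec}
\end{equation}
The symmetry (\ref{map}) pairs accepted moves of opposite cost, so that
\begin{equation}
(f,(1-Q)f)=\langle[f(S)-f(S-\Delta)]^2;0<\Delta<S\rangle
+2\langle f(S)^2;\Delta\ge S\rangle .
\label{dir}
\end{equation}

Let $g(D)\ge0$ be a square-integrable trial function with $\langle g\rangle>0$. We regard it as the function $g(cS)$ and define
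\begin{equation}
w_e(g)=\left(g,\frac{1-Q}{1+Q}\,g\right),\qquad
w(g)=\frac1b\sum_ew_e(g).
\label{w}
\end{equation}
Two estimates of $w_e$ will be used.

For the first, suppose that $g$ is Lipschitz with $g(0)=0$. Put $f(S)=g(cS)$, extended by zero to $S<0$. Equation~(\ref{dir}) is then at most $2\langle[f(S)-f(S-\Delta)]^2;\Delta>0\rangle$. For fixed $\Delta>0$, the Schwarz inequality gives
\begin{equation}
\int_0^\infty e^{-S}[f(S)-f(S-\Delta)]^2dS
\le\Delta\int_0^\infty dt\,f'(t)^2\int_t^{t+\Delta}e^{-S}dS
=\Delta(1-e^{-\Delta})\langle f'^2\rangle .
\end{equation}
We average over $\Delta$ and $c$ and use Eqs.~(\ref{ad}) and (\ref{spec}), obtaining
\begin{equation}
w_e(g)\le\frac{4d}{a}\,\langle c^2g'(D)^2\rangle .
\label{w1}
\end{equation}

The second estimate is sharper for small spacings and concerns $g(D)=D=cS$. Let $h=(1-Q)S$. The identity
\[
\frac{1-Q}{1+Q}=\frac{1-Q}2+\frac{(1-Q)^2}{2(1+Q)}
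\]
and Eq.~(\ref{spec}) give
\begin{equation}
w_e(D)\le\frac38\left[\frac{(S,h)}2+\frac{(h,h)}a\right].
\end{equation}
Write $\Delta_+=\max(\Delta,0)$. From Eq.~(\ref{dir}) and $\Delta e^{-\Delta}\le1-e^{-\Delta}$,
\begin{equation}
(S,h)\le\langle\Delta^2e^{-\Delta};\Delta>0\rangle+\tfrac23\langle\Delta_+^3\rangle
\le d+\tfrac23\langle\Delta_+^3\rangle .
\end{equation}
Direct calculation gives $h(S)=d+\langle2S-\Delta;\Delta\ge S\rangle_\Delta$. Hence $|h|\le d+H$, where $H(S)=\langle\Delta;\Delta\ge S\rangle_\Delta$. We have $H\le\langle\Delta_+\rangle$, and $\langle H\rangle=d$ by Eq.~(\ref{ad}). Thus $(h,h)\le3d^2+d\langle\Delta_+\rangle\le4d\langle\Delta_+\rangle$, and
\begin{equation}
w_e(D)\le\frac3{16}\left[d+\frac23\langle\Delta_+^3\rangle
+\frac{8d}{a}\langle\Delta_+\rangle\right].
\label{w2}
\end{equation}

\subsection{Labels Carried by the Replicas}
\label{sec:labels}

For the analysis only, let every replica carry a real label. The initial labels are not random. A label changes only at a pass, where it is either set to a constant or increased by one. If two passes occur in one cycle, we treat them one after the other.

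Let $z$ denote all the $x_m$ and $D_m$, indexed by state. It has distribution $\mu$ at every stage. If $\ell_m$ is the label at state $m$, put $F_m(z)={\rm E}[\ell_m\,|\,z]$. We regard $F$ as a vector with the inner product $(F,G)=\sum_m\langle F_mG_m\rangle$. Let $\Pi$ be the orthogonal projection that averages over all $x_m$ at fixed demons, and write $F^\perp=F-\Pi F$. The three steps act on $F$ as follows.
\begin{itemize}
\item[Step 1:] Every component is averaged over the demon being redrawn. The end component is then replaced by a constant or increased by one. The averaging commutes with $\Pi$, so $\|F^\perp\|$ does not increase. Nor does $\langle F_m^2\rangle$ for any other component.
\item[Step 2:] $F$ becomes $UF$, where $(UF)_m(z)=F_{\bar m}(\bar z)$. Here $\bar z$ is the result of the trials, and $\bar m$ is the state to which the replica at $m$ moves. By Section~\ref{sec:dem}, $(z,m)\mapsto(\bar z,\bar m)$ is a measure-preserving involution. Thus $U$ is self-adjoint and $U^2=1$.
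\item[Step 3:] $F$ is multiplied by the adjoint of $P_1\otimes\cdots\otimes P_M$. This leaves $\Pi F$ unchanged and multiplies $\|F^\perp\|$ by at most $\lambda$. The latter follows from Eq.~(\ref{gap}) by expanding in products of constants and mean-zero functions.
\end{itemize}
Let $y_t$ be the value of $\|F^\perp\|$ just after Step 2 of cycle $t$, with $y_0=0$. Let $\Omega$ be the total decrease of $\|F\|^2$ in the Steps 3 of $2k$ cycles. Then
\begin{equation}
\Omega\ge(1-\lambda^2)\sum_{t=1}^{2k}y_t^2 ,
\label{omega}
\end{equation}
and $\|F^\perp\|\le\lambda y_{t-1}$ just before Step 2 of cycle $t$.

Next we give each state a direction $s_m$. Just before Step 2, $s_m=+1$ and $s_{m'}=-1$ on every edge $(m,m')$ being tried. Step 2 reverses these signs. An interior state then has the correct sign for its next trial, since its two edges alternate. An end is left pointing outward, with $s_1=-1$ or $s_M=+1$, until its next pass reverses it. Define
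\begin{equation}
\Gamma=\sum_m{\rm E}[\ell_ms_mg(D_m)] .
\end{equation}
Step 3 does not change $\Gamma$. Let $B$ be the total change of $\Gamma$ in the Steps 2 of the $2k$ cycles. The key estimate is
\begin{equation}
|B|\le\sqrt{2N\theta\,w(g)\,\Omega}.
\label{key}
\end{equation}

To prove it, consider one Step 2, with the signs taken before the trials. Put $\psi_m=s_mg(D_m)$ for the states being tried and $\psi_m=0$ otherwise. The change of $\Gamma$ is
\begin{equation}
-(UF,\psi)-(F,\psi)=-(F,(1+U)\psi).
\end{equation}
On each edge being tried, let $f=(1+Q)^{-1}g$, which exists by Eq.~(\ref{spec}). Set $\phi_m=s_mf(S,D_m/S)$ for both of its states, and $\phi_m=0$ at idle states.

If the trial is accepted, the replica moves to the state of opposite sign and keeps its share of $S$. Thus $(U\phi)_m=-s_mf(S-\Delta,D_m/S)$. If it is rejected, $(U\phi)_m=\phi_m$. Consequently $(\Pi U\phi)_m=-s_mQf$, and $\psi=\phi-\Pi U\phi$.

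With $\xi=(U\phi)^\perp$, this reads $\psi=(1-U)\phi+\xi$. Since $(1+U)(1-U)=0$, we find
\begin{equation}
(F,(1+U)\psi)=(F^\perp,\xi)+((UF)^\perp,\xi).
\label{fb}
\end{equation}
Furthermore,
\begin{equation}
\|\xi\|^2=\|\phi\|^2-\|\Pi U\phi\|^2
=2\sum_{e\ {\rm tried}}(f,(1-Q^2)f)=2\sum_{e\ {\rm tried}}w_e(g).
\end{equation}
Summed over $2k$ cycles, $\|\xi\|^2$ totals $2Nw(g)$. In cycle $t$, Eq.~(\ref{fb}) is at most $(\lambda y_{t-1}+y_t)\|\xi\|$ in absolute value. The Schwarz inequality then gives
\[
B^2\le(1+\lambda)^2\cdot2Nw(g)\sum_ty_t^2 .
\]
Together with Eq.~(\ref{omega}), this proves Eq.~(\ref{key}).

\section{Results and Discussion}
\label{sec:results}

\subsection{Tunneling Rate for an Arbitrary System}

We first show that, for every trial function,
\begin{equation}
J_{\rm DEM}\ge\frac b{2R(g)},\qquad
R(g)=\frac{\langle g^2\rangle+\theta w(g)}{\langle g\rangle^2}.
\label{thomson}
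\end{equation}

Start with all labels equal to $+1$. At a pass, set the label to $\sigma$, where $\sigma=+1$ at state 1 and $\sigma=-1$ at state $M$. Just before the pass, $Y=(1-\sigma F_{\rm end})/2$ is the conditional probability, given $z$, that the label is about to flip. Let an overbar denote the expectation averaged over the $2N$ passes, with $g$ evaluated at the incoming demon. The expected number of flips is $2N\overline Y$. The expected number of tunnelings is therefore at least $N\overline Y-M$.

A pass increases $\|F\|^2$ by at most $1-\langle F_{\rm end}^2\rangle=4\langle Y(1-Y)\rangle$. Since $\|F\|^2$ starts at $M$ and stays nonnegative,
\begin{equation}
\Omega\le8N\,\overline{Y(1-Y)}+M .
\label{bal1}
\end{equation}
At a pass the direction changes from $-\sigma$ to $\sigma$. Hence $\Gamma$ increases by $\langle g\rangle+\sigma\langle gF_{\rm end}\rangle=2\langle g(1-Y)\rangle$. Because $|\Gamma|\le M\langle g\rangle$ at all times,
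\begin{equation}
4N\,\overline{g(1-Y)}\le|B|+2M\langle g\rangle .
\label{bal2}
\end{equation}
Equations~(\ref{key}), (\ref{bal1}) and (\ref{bal2}), with two applications of the Schwarz inequality, give
\begin{align}
\langle g\rangle&=\overline{gY}+\overline{g(1-Y)}\nonumber\\
&\le\sqrt{\langle g^2\rangle\,\overline{Y^2}}
+\sqrt{\theta w\,\bigl(\overline Y-\overline{Y^2}\bigr)}+O(N^{-1/2})\nonumber\\
&\le\sqrt{\bigl(\langle g^2\rangle+\theta w\bigr)\,\overline Y}+O(N^{-1/2}).
\end{align}
Thus $\liminf\overline Y\ge1/R(g)$, which proves Eq.~(\ref{thomson}).

Two choices of $g$ now yield Eq.~(\ref{main}). For $g=D$, Eq.~(\ref{w1}) gives $\theta w\le3\mathcal K/2$, and so
\begin{equation}
R(D)\le3+6\mathcal K .
\end{equation}
For $g=\min(D/\epsilon,1)$, we use $\Pr(S<\epsilon/c\,|\,c)\le\epsilon/c$ to obtain
\[
\langle c^2g'^2\rangle\le\frac{\langle c\rangle}\epsilon=\frac1{2\epsilon}.
\]
Hence $\theta w\le2\mathcal K/\epsilon$. Also $\langle g^2\rangle\le\langle g\rangle$, and
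\[
1-\langle g\rangle\le\int_0^\epsilon\frac{1-D/\epsilon}{\sqrt{\pi D}}\,dD=\frac43\sqrt{\frac\epsilon\pi}.
\]
It follows that
\begin{equation}
\frac1{R(g)}\ge\frac{\langle g\rangle^2}{\langle g\rangle+\theta w}
\ge\langle g\rangle-\theta w
\ge1-\frac43\sqrt{\frac\epsilon\pi}-\frac{2\mathcal K}\epsilon .
\label{small}
\end{equation}
For $\epsilon=3\mathcal K^{2/3}$ the right-hand side is at least $1-2\mathcal K^{1/3}$. (If $\mathcal K=0$, let $\epsilon\to0$.) This completes the proof of Eq.~(\ref{main}).

Let us apply the bound to a temperature ladder, where
\[
d_e=(\beta_m-\beta_{m'})(\langle V\rangle_{m'}-\langle V\rangle_m).
\]
Let $\kappa$ be the largest difference of $\beta$ across an edge, multiplied by $\langle V\rangle_M-\langle V\rangle_1$. The mean energy is monotonic in temperature, so $\sum d_e\le\kappa$ on each arm. The ratio $r_e$ is the total variation distance between $\pi_m\otimes\pi_{m'}$ and $\pi_{m'}\otimes\pi_m$, whose relative entropy is $d_e$. Pinsker's inequality gives $r_e\le\sqrt{d_e/2}$. For $\kappa<2$, therefore,
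\begin{equation}
\mathcal K\le\frac{\theta\kappa}{1-\sqrt{\kappa/2}} .
\end{equation}
The same argument applies to a linear interpolation between two Hamiltonians.

For equal spacing in $\beta$, we have $\kappa=O(1/M)$. If $\lambda$ stays bounded away from 1 as replicas are added, then
\begin{equation}
J_{\rm DEM}=\frac b2-O(M^{-1/3}).
\label{limit}
\end{equation}
This requires only finite mean energies at the ends, and it does not require ELE.

Under ELE we can compare with the other methods. By Eq.~(\ref{barrier}), the limiting gain over REM on the same ladder is $1+\Lambda$, which is unbounded in the system size. On the ring, DEM exceeds the ceiling (\ref{ins}) of infinite swapping as soon as $\mathcal K<1/64$. In the limit it attains the ceiling (\ref{ceiling}) of all permutation methods, using only $M/2$ pair trials per cycle.

\subsection{Symmetric Double Well}

We next check that the additional tunnelings improve conformational sampling. Suppose that each replica lies in one of two equivalent wells, $\eta=\pm1$, and that $x$ describes the motion within a well. The index $\eta$ does not enter $u_m$. It is frozen except at the highest temperature, where it is redrawn uniformly at each pass. The initial indices are independent and uniform.

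We record $\eta$ at the $N$ passes through state 1. Let $\mathcal V$ be the variance of the sum of the recorded values. The statistical inefficiency is $\mathcal I=\limsup\mathcal V/N$, and it equals 1 for independent samples. We show that
\begin{equation}
1\le\mathcal I_{\rm DEM}\le2R(g)-1 .
\label{ineff}
\end{equation}

Let the label count a replica's passes at state 1 since its last pass at $M$, starting from zero. Given the paths of the replicas, a value of $\eta$ that is recorded $j$ times contributes $j^2=\sum_{\ell=0}^{j-1}(2\ell+1)$ to the variance. Hence
\begin{equation}
\mathcal V=\sum_{\rm cold}\langle2F_1+1\rangle\ge N .
\end{equation}
Here ``cold'' and ``hot'' refer to passes at states 1 and $M$, and $F$ is taken just before each pass.

Let $\tilde F_1$ be $F_1$ averaged over $D_1$. A cold pass replaces $F_1$ by $\tilde F_1+1$, and a hot pass replaces $F_M$ by zero. The balance of $\|F\|^2$ gives
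\begin{equation}
\|F_{\rm final}\|^2+\sum_{\rm cold}\langle(F_1-\tilde F_1)^2\rangle
+\sum_{\rm hot}\langle F_M^2\rangle+\Omega\le\mathcal V .
\label{bal3}
\end{equation}
A cold pass changes $\Gamma$ by
\[
\langle g\rangle\langle F_1+1\rangle+\langle gF_1\rangle
=\langle g\rangle\langle2F_1+1\rangle+\langle(g-\langle g\rangle)(F_1-\tilde F_1)\rangle,
\]
and a hot pass changes it by $-\langle gF_M\rangle$. Since $\Gamma$ starts at zero,
\begin{equation}
\langle g\rangle\mathcal V=\Gamma_{\rm final}
-\sum_{\rm cold}\langle(g-\langle g\rangle)(F_1-\tilde F_1)\rangle
+\sum_{\rm hot}\langle gF_M\rangle-B .
\end{equation}
We apply the Schwarz inequality, pairing these four terms with those of Eq.~(\ref{bal3}) and using Eq.~(\ref{key}) for the last. The result is
\begin{equation}
\langle g\rangle^2\mathcal V\le M\langle g^2\rangle
+N\bigl(\langle g^2\rangle-\langle g\rangle^2\bigr)+N\langle g^2\rangle+2N\theta w .
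\end{equation}
Dividing by $N\langle g\rangle^2$ and letting $N\to\infty$ proves Eq.~(\ref{ineff}).

By Eq.~(\ref{small}), $\mathcal I_{\rm DEM}\to1$ as the ladder is refined. On the ring every segment at state 1 is recorded, so in this limit each cycle is worth one independent sample.

For REM on the line and for infinite swapping, under ELE, the number $j$ is geometrically distributed. If $p$ is the escape probability, then $\mathcal I={\rm E}[j^2]/{\rm E}[j]=2/p-1$. Equations~(\ref{rem}) and (\ref{ins}) give
\begin{equation}
\mathcal I_{\rm REM}=2R_{\rm REM}-1\to1+2\Lambda,\qquad \mathcal I_{\rm INS}\ge3 .
\end{equation}

\subsection{Large System with Gaussian Energies}

For a large system, such as a peptide in explicit water, the tunneling rate per replica also matters. We use the standard model of this situation, with ELE on the line. Each $\pi_m$ is a normal distribution of unit variance, and neighboring means differ by $\delta_e$. The sum $L=\sum_e\delta_e$ is the thermodynamic length \cite{crooks07}. Then $\Delta$ is normal with mean $\delta_e^2$ and variance $2\delta_e^2$. Moreover, $r_e={\rm erf}(\delta_e/2)$ and $\Lambda=L/\sqrt\pi$. Put $n=M-1$.

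Theorem 5 of Ref.~\cite{rr25} gives the maximum of $l^2a/(1-a)$, with $a={\rm erfc}(l/\sqrt8)$, as $1.89$. Taking $l=\sqrt2\,\delta_e$, we obtain $r_e/a_e\ge\delta_e^2/0.945$. Since $\sum_e\delta_e^2\ge L^2/n$, Eq.~(\ref{rem}) implies
\begin{equation}
J_{\rm REM}\le0.4725\,\frac n{L^2}
\label{rembest}
\end{equation}
for every number and placement of the states.

For DEM we take equal spacings $\delta=L/n$. Then $d_e=\delta^2$, $\langle\Delta_+\rangle=O(\delta)$ and $\langle\Delta_+^3\rangle=O(\delta^3)$. Equations~(\ref{w2}) and (\ref{thomson}) give
\begin{equation}
R(D)\le3+\frac{3L^2}{4n}\,[1+O(\delta)].
\end{equation}
In the range $L\ll n\ll L^2$, it follows that
\begin{equation}
J_{\rm DEM}\ge\left[\frac23-o(1)\right]\frac n{L^2}.
\label{large}
\end{equation}

Per replica, this is asymptotically at least 1.41 times the optimum (\ref{rembest}) of REM. REM attains its optimum only for $n$ of order $L$, and its rate saturates beyond that. The bound for DEM keeps growing in proportion to $n$ until $n$ is of order $L^2$. On a common ladder in this range, the gain is at least $[4/(3\sqrt\pi)-o(1)]/\delta$.

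As an example, take $L=50$ and $n=1000$. Equation~(\ref{rem}) gives $R_{\rm REM}=30.0$, whereas Eq.~(\ref{w2}) gives $R(D)\le5.5$. DEM thus tunnels more than five times as often, although the two methods reject the same fraction of their trials.

\section{Conclusions}
\label{sec:conc}

We have introduced DEM, in which a pair exchange is paid for by auxiliary energies that travel with the replicas. The method is exact and has the Metropolis acceptance ratios. Its tunneling rate obeys Eq.~(\ref{main}) for any ladder of temperatures or Hamiltonians that satisfies Eq.~(\ref{gap}).

Minimizing the rejection ratio, which motivated RPM, is therefore not necessary for efficient tunneling. The barrier $\Lambda$ arises from drawing a new random number for every trial. With one number of memory per replica, pair exchanges reach the largest rate that any permutation method can have, in the limit of a fine ring ladder. In the double-well model they also reach the efficiency of independent sampling.

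These guarantees require many replicas. We make no claim for coarse ladders such as those simulated in Ref.~\cite{io13}, and we have not shown that DEM is faster than RPM or infinite swapping in the range $L\ll n\ll L^2$. Equation~(\ref{gap}) also excludes purely deterministic thermostats from the rate bounds, although not from the proof of exactness. No simulations were performed, and tests on biomolecules remain to be done.

\begin{thebibliography}{99}
\bibitem{hn96} K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. {\bf 65}, 1604 (1996).
\bibitem{so99} Y. Sugita and Y. Okamoto, Chem. Phys. Lett. {\bf 314}, 141 (1999).
\bibitem{io13} S. G. Itoh and H. Okumura, J. Chem. Theory Comput. {\bf 9}, 570 (2013).
\bibitem{st10} H. Suwa and S. Todo, Phys. Rev. Lett. {\bf 105}, 120603 (2010).
\bibitem{yo19} M. Yamauchi and H. Okumura, J. Comput. Chem. {\bf 40}, 2694 (2019).
\bibitem{pdd11} N. Plattner, J. D. Doll, P. Dupuis, H. Wang, Y. Liu, and J. E. Gubernatis, J. Chem. Phys. {\bf 135}, 134111 (2011).
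\bibitem{cs11} J. D. Chodera and M. R. Shirts, J. Chem. Phys. {\bf 135}, 194110 (2011).
\bibitem{okom01} T. Okabe, M. Kawata, Y. Okamoto, and M. Mikami, Chem. Phys. Lett. {\bf 335}, 435 (2001).
\bibitem{sbdd22} S. Syed, A. Bouchard-C\^ot\'e, G. Deligiannidis, and A. Doucet, J. R. Stat. Soc. B {\bf 84}, 321 (2022); arXiv:1905.02939.
\bibitem{rr25} G. O. Roberts and J. S. Rosenthal, arXiv:2501.16506.
\bibitem{srcb21} S. Syed, V. Romaniello, T. Campbell, and A. Bouchard-C\^ot\'e, arXiv:2102.07720.
\bibitem{ssbc22} N. Surjanovic, S. Syed, A. Bouchard-C\^ot\'e, and T. Campbell, Adv. Neural Inf. Process. Syst. {\bf 35} (2022).
\bibitem{zhang25} L. Zhang, P. Potaptchik, J. He, Y. Du, A. Doucet, F. Vargas, H.-D. Dau, and S. Syed, arXiv:2502.10328.
\bibitem{creutz83} M. Creutz, Phys. Rev. Lett. {\bf 50}, 1411 (1983).
\bibitem{neal20} R. M. Neal, arXiv:2001.11950.
\bibitem{br26} N. Bou-Rabee, arXiv:2610.35781.
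\bibitem{ndl20} A. Nishimura, D. B. Dunson, and J. Lu, Biometrika {\bf 107}, 365 (2020).
\bibitem{nh07} W. Nadler and U. H. E. Hansmann, arXiv:0708.3627.
\bibitem{uo14} R. Urano and Y. Okamoto, arXiv:1412.6959.
\bibitem{lz88} T. J. Lyons and W. Zheng, Ast\'erisque {\bf 157--158}, 249 (1988).
\bibitem{gl14} A. Gaudilli\`ere and C. Landim, Probab. Theory Relat. Fields {\bf 158}, 55 (2014).
\bibitem{ds84} P. G. Doyle and J. L. Snell, {\it Random Walks and Electric Networks} (Mathematical Association of America, Washington, DC, 1984).
\bibitem{crooks07} G. E. Crooks, Phys. Rev. Lett. {\bf 99}, 100602 (2007).
\end{thebibliography}

\end{document}
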